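\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\tM{\widetilde M}
\def\hM{\widehat M}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\supp}{supp}

\title{Complete transversely affine foliations on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu proved that a closed orientable $3$-manifold carries at most two affine Hirsch foliations up to isotopy. We first extend this bound to all complete transversely affine foliations, other than fibrations, on any closed orientable $3$-manifold with first Betti number at most one.

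The extension follows from a classification valid on every closed orientable $3$-manifold. A complete transversely affine foliation with nontrivial linear holonomy is determined up to isotopy by its holonomy. The holonomies that occur are exactly those which act on each JSJ piece by translations, through a fibered class.

Finally, we find the exact number of affine Hirsch foliations on a manifold in terms of one explicit braid.
\end{abstract}

\maketitle

\section{Introduction}

Hirsch \cite{Hi} obtained a foliated closed $3$-manifold by drilling a closed $2$-braid out of a solid torus and identifying the two boundary tori, so that the punctured meridian disks fit together into leaves. Any $n$-braid, $n\ge2$, whose closure is a knot can be used in the same way. The identification induces a self-map of the circle of meridian disks. When this map is conjugate to $z\mapsto z^n$, the result is called an \emph{affine Hirsch foliation} \cite{Gh,BHS}. The main theorem of Yu \cite[Theorem 1.2]{Yu} says that a closed orientable $3$-manifold has at most two of these up to isotopy. Here two foliations are \emph{isotopic} if a homeomorphism isotopic to the identity carries the leaves of one to the leaves of the other. This is called isotopic leaf-conjugacy in \cite{Yu}.

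These foliations are special members of a classical family. By an \emph{affine foliation} on $M$ we mean a smooth, co-orientable, transversely affine foliation of codimension one. It is given by a submersion and a homomorphism
\[
D:\tM\to\R,\qquad \rho:\pi_1(M)\to\Aff^+(\R),\qquad D\circ g=\rho(g)\circ D,
\]
called the \emph{developing map} and the \emph{holonomy}. The leaves in $\tM$ are the components of the fibers of $D$. The \emph{linear part} is the class $\theta\in H^1(M;\R)$ with $\theta(g)=\log\rho(g)'$. The foliation is \emph{complete} if $D$ is a locally trivial fibration over $\R$.

Besides Yu's theorem, the classification results closest to our subject are the following.
\begin{itemize}
\item If $\theta=0$, the foliation is defined by a closed $1$-form. The classes of such forms were described by Thurston \cite{Th1}, and Laudenbach and Blank \cite{LB} proved that the class determines the form up to isotopy.
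\item Ghys and Sergiescu \cite{GS} classified the smooth co-orientable foliations without compact leaves on hyperbolic torus bundles. They are conjugate to affine models.
\item Nakayama \cite{Na} classified affine foliations without compact leaves on certain pseudo-Anosov surface bundles, under conditions on the monodromy and the Euler class.
\end{itemize}
For $\theta\ne0$, each of these results is confined to a particular family of manifolds or of foliations. This leads to the question studied here.

\begin{question}\label{q}
Which complete affine foliations with $\theta\neq0$ does a given closed orientable $3$-manifold carry, up to isotopy?
\end{question}

Our first result shows that Yu's bound does not depend on the Hirsch construction.

\begin{theorem}\label{t.two}
Let $M$ be a closed orientable $3$-manifold with $b_1(M)\le1$.
\begin{enumerate}
\item Apart from fibrations over the circle, $M$ admits $0$, $1$ or $2$ complete affine foliations up to isotopy.
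\item If $M$ contains a non-separating torus, then every affine foliation of $M$ without compact leaves is complete. Hence there are at most two of them up to isotopy.
\end{enumerate}
\end{theorem}

A manifold with an affine Hirsch foliation has $b_1=1$ and contains a non-separating torus (Section \ref{s.hirsch}). So Theorem \ref{t.two} contains Yu's theorem. It is stronger even on Yu's manifolds, since the competing foliations may have leaves of any genus and need not come from a braid. The assumption on $b_1$ cannot be relaxed (Example \ref{e.b2}).

Theorem \ref{t.two} is deduced from a full answer to Question \ref{q}. Let $P$ be a compact $3$-manifold whose boundary consists of tori. A class in $H^1(P;\R)$ is \emph{fibered} if it contains a nonsingular closed $1$-form whose restriction to $\partial P$ is also nonsingular.

\begin{theorem}\label{t.class}
Let $M$ be a closed orientable $3$-manifold. If $M$ is reducible, it has no complete affine foliation with $\theta\ne0$. If $M$ is irreducible, the holonomy gives a bijection between
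\begin{itemize}
\item isotopy classes of complete affine foliations on $M$ with $\theta\neq0$, and
\item $\Aff(\R)$-conjugacy classes of homomorphisms $\rho:\pi_1(M)\to\Aff^+(\R)$ with $\theta\ne0$ such that, for each JSJ piece $P$, the group $\pi_1(P)$ acts by translations and the resulting class in $H^1(P;\R)$ is fibered.
\end{itemize}
\end{theorem}

In particular, such a foliation exists only if the JSJ graph has a cycle. None exists on a hyperbolic manifold.

The main step is to show that $\theta$ has Thurston norm zero. Completeness allows us to push a surface dual to $\theta$ across the leaves by any amount $s$. In the abelian cover defined by $\theta$, the transverse measure decays exponentially on one side of this surface. We compare Euler characteristics on that side before and after the push, in the spirit of Thurston's proof that the norm is linear on fibered cones. This bounds $|s|$ times the norm independently of $s$.

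Related information comes from the regulating pseudo-Anosov flows of Calegari \cite{Cal} and Fenley \cite{Fe1}, which Fenley \cite{Fe2} extended to atoroidal JSJ pieces: $\theta$ must vanish on their closed orbits. We use the universal circle from these papers, but not the flows.

The injectivity in Theorem \ref{t.class} needs no affine structure. Recall that a foliation is \emph{$\R$-covered} if the leaf space of its lift to $\tM$ is a line.

\begin{theorem}\label{t.rigid}
Let $\cF_0,\cF_1$ be co-orientable, $\R$-covered, leafwise hyperbolic foliations of a closed orientable $3$-manifold $M$. If the actions of $\pi_1(M)$ on their leaf spaces are topologically conjugate, then a homeomorphism homotopic to the identity carries $\cF_0$ to $\cF_1$. If $M$ is Haken, $\cF_0$ and $\cF_1$ are isotopic.
\end{theorem}

Thurston \cite[Proposition 2.2]{Th2} proved a result of this kind for minimal uniform foliations. For general $\R$-covered foliations, Barbot, Fenley and Potrie \cite[\S2.3]{BFP} note that conjugate actions give a leaf-preserving homotopy equivalence. We turn it into a homeomorphism by the Douady--Earle extension, a device familiar from the Teichm\"uller theory of solenoids \cite{MS}.

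Lastly we return to Hirsch foliations. Yu \cite[Question 1.3]{Yu} asked which manifolds carry two. Every manifold with an affine Hirsch foliation has the form $M(b,k)$, where $b$ is an $n$-braid whose closure is a knot and $k\in\Z$ records the gluing (Section \ref{s.hirsch}). Following Morton \cite{Mo}, a braid is \emph{exchangeable} if its closure is unknotted and its axis is a closed braid with respect to that closure. Let $\Delta^2$ be the positive full twist.

\begin{theorem}\label{t.count}
Write $k/(n^2-1)=p/q$ in lowest terms with $q>0$, and put $w=b^q\Delta^{-2p}$. Up to isotopy:
\begin{enumerate}
\item $M(b,k)$ has two affine foliations without compact leaves if the closure $\widehat w$ is a fibered knot with a fibration transverse to the braid axis. Otherwise it has exactly one.
\item $M(b,k)$ has two affine Hirsch foliations if $w$ is exchangeable. Otherwise it has exactly one.
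\end{enumerate}
For fixed $b$, the number in (1) is two for all but finitely many $k$, while the number in (2) is two for at most $2n$ values of $k$.
\end{theorem}

The necessity of exchangeability in (2), and its sufficiency when $k=0$, are due to Yu \cite[Sections 4 and 5]{Yu}. The cyclic cover used in our proof is also his.

\section{Preliminaries}

Throughout, $M$ is closed, connected and oriented, $\Gamma=\pi_1(M)$, and $L_t=D^{-1}(t)$. We use the JSJ decomposition given by a minimal family of incompressible tori that cuts $M$ into Seifert and atoroidal pieces. Every incompressible torus is isotopic to a JSJ torus or into a Seifert piece.

We rely on the following known results.

\begin{enumerate}
\item[(F1)] (Candel \cite{Can}.) A foliation with no invariant transverse measure is \emph{leafwise hyperbolic}. That is, its leaves carry metrics of curvature $-1$ which vary continuously on $M$, together with all leafwise derivatives.
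\end{enumerate}

Suppose a leafwise hyperbolic foliation is $\R$-covered. Write $D:\tM\to\R$ for the projection to the leaf space and $\rho$ for the action on it. There are no torus leaves, so by Novikov's theorem each $L_t$ is a hyperbolic plane. Since the $L_t$ are connected, local sections of $D$ can be patched to a continuous section. The leafwise exponential map along this section identifies $\tM$ with $\HH\times\R$, isometrically on leaves, where $\HH$ is the hyperbolic plane. Then $g\in\Gamma$ acts by $(z,t)\mapsto(g_tz,\rho(g)t)$, with isometries $g_t$ depending continuously on $t$.

\begin{enumerate}
\item[(F2)] (The universal circle: \cite[\S4.6]{Cal}, \cite{Fe1}; see \cite[\S2]{Fe2} for a summary.) In this situation there is a $\Gamma$-equivariant family of homeomorphisms $\xi_{t,u}:\partial L_u\to\partial L_t$ of the ideal circles, continuous in $(t,u)$, with $\xi_{t,t}=\mathrm{id}$.

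\item[(F3)] (Douady--Earle \cite{DE}.) Every homeomorphism $f$ of $\partial\HH$ extends to a diffeomorphism $E(f)$ of $\HH$, in such a way that $E(AfB)=AE(f)B$ for all isometries $A,B$. The map $E$ is continuous from the uniform topology to the $C^\infty$ topology on compact sets.

\item[(F4)] (Gabai \cite[Corollary 6.18]{Ga}, Thurston \cite{Th1}.) The Gromov seminorm $\|\cdot\|$ on $H_2(M;\R)$ is twice the Thurston seminorm. If $M$ is irreducible, its null space is spanned by embedded incompressible tori.

\item[(F5)] (Roussarie \cite{Ro}, Thurston \cite{Th1}; see \cite[\S9.5]{CC}.) Let a smooth co-oriented taut foliation of a compact oriented $3$-manifold be transverse to the boundary. Then an incompressible torus is isotopic to a leaf or to a torus transverse to the foliation.

\item[(F6)] (Tischler \cite{Ti}, Stallings \cite{St}.) Fibered classes form an open set. On an irreducible manifold, a nonzero integral class is fibered if and only if its kernel in $\pi_1$ is finitely generated. The kernel is then the fundamental group of the fiber.
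\end{enumerate}

\begin{lemma}\label{l.basic}
Let $\cF$ be a complete affine foliation on $M$ with $\theta\ne0$.
\begin{enumerate}
\item The translations in $\rho(\Gamma)$ are dense in $\R$, and all leaves are dense.
\item $\cF$ is $\R$-covered and leafwise hyperbolic, and $M$ is irreducible and Haken.
\item $\theta$ vanishes on every subgroup of $\Gamma$ isomorphic to $\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each inclusion $L_t\subset\tM$ is a homotopy equivalence, so $\cF$ is $\R$-covered. If $\rho(\Gamma)$ fixed $t$, then $M$ would be homotopy equivalent to the surface $L_t/\Gamma$, although $H_3(M)\neq0$. Since $\theta\neq0$, it follows that $\rho(\Gamma)$ is not abelian. Its translations thus form a nontrivial group invariant under multiplication by some $\lambda>1$. This gives (1).

So $L_t$ is a plane and $\tM\cong\R^3$. Hence $M$ is irreducible, and it is Haken because $b_1(M)>0$. A Radon measure on $\R$ invariant under a dense group of translations is a multiple of Lebesgue measure, which is not invariant under $\rho(\Gamma)$. Now (F1) gives (2).

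An abelian subgroup containing an element $g$ with $\theta(g)\ne0$ fixes the unique fixed point $t$ of $\rho(g)$. It then acts freely and discretely by isometries on $L_t\cong\HH$, so it is not $\Z^2$.
\end{proof}

\section{Proof of Theorem \ref{t.rigid}}

Use the conjugacy to identify both leaf spaces with $\R$. Then the two projections $D_0,D_1:\tM\to\R$ are equivariant for the same action $\rho$.

\begin{lemma}\label{l.bary}
There is a continuous map $f:\tM\to\tM$ which commutes with $\Gamma$ and satisfies $D_1\circ f=D_0$.
\end{lemma}

\begin{proof}
Choose a continuous section $\sigma$ of $D_1$ and a compactly supported continuous function $\phi\geq0$ on $\tM$ with $\sum_g\phi(g^{-1}x)=1$. For $t=D_0(x)$, all the points $g\,\sigma(\rho(g)^{-1}t)$ lie in the hyperbolic plane $D_1^{-1}(t)$. Let $f(x)$ be their barycenter with the weights $\phi(g^{-1}x)$. Locally only finitely many weights are nonzero, so $f$ is continuous. Replacing $x$ by $\gamma x$ moves the weighted set by $\gamma$, so $f$ is equivariant.
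\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rigid}]
Take $f$ as in Lemma \ref{l.bary}, and take $f'$ with the roles of the foliations exchanged. In the two product models they are continuous families of maps $f_t,f'_t:\HH\to\HH$.

The set of triples $(z,z',t)$ with $d(z,z')\le1$ is compact modulo $\Gamma$. On it, $d(f_tz,f_tz')$ is continuous and invariant, hence bounded. The same holds for $f'$. Likewise $d(f'_tf_tz,z)$ and $d(f_tf'_tz,z)$ are bounded. Thus the $f_t$ are quasi-isometries with constants independent of $t$.

By the Morse lemma, they extend to homeomorphisms $\partial f_t$ of $\partial\HH$ which depend continuously on $t$. Put
\[
F(z,t)=(E(\partial f_t)z,\,t).
\]
By (F3), $F$ is an equivariant continuous bijection of $\tM$, hence a homeomorphism. It descends to a homeomorphism of $M$ which carries $\cF_0$ to $\cF_1$. This homeomorphism is homotopic to the identity, because $F$ commutes with $\Gamma$ and $\tM$ is contractible. For Haken $M$ it is isotopic to the identity by Waldhausen \cite{Wa}.
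\end{proof}

\section{The linear part and the Thurston norm}

In this section $\cF$ is a complete affine foliation with $\theta\neq0$. Fix a smooth Riemannian metric on $M$ and lift it to all covers. We use the following notation.
\begin{itemize}
\item $\hM=\tM/\ker\theta$. Its deck group is $\Lambda=\theta(\Gamma)\cong\Z^r$, with $r\geq1$.
\item $\omega=dD$. This is a nonsingular closed form on $\hM$, and $g^*\omega=e^{\theta(g)}\omega$.
\item $h=\log|\omega|$. Then $h(gx)=h(x)+\theta(g)$, so $dh$ descends to $M$ and represents $\theta$. The ratio $|\nabla\omega|/e^h$ also descends, so it is bounded.
\item For a nonsingular $1$-form $\alpha$, $\eu(\alpha)$ is the Euler form of the oriented plane field $\ker\alpha$, for the connection obtained by projecting the Levi-Civita connection. It is closed. On a surface tangent to $\ker\alpha$ it equals $K\,dA/2\pi$, where $K$ is the Gauss curvature. The form $\eu(\omega)$ descends to $M$.
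\end{itemize}

\subsection{Pushing across the leaves}

\begin{lemma}\label{l.push}
There is a smooth family $(\Psi_s)_{s\in\R}$ of diffeomorphisms of $\tM$ such that
\[
\Psi_0=\mathrm{id},\qquad D\circ\Psi_s=D+s,\qquad g\Psi_sg^{-1}=\Psi_{e^{\theta(g)}s}\quad(g\in\Gamma).
\]
\end{lemma}

\begin{proof}
Define $\Pi_0:\tM\times\R\to\tM$ by $\Pi_0((z,u),t)=(E(\xi_{t,u})z,t)$. By (F2) and (F3), it is equivariant for the diagonal action and maps each $L_u\times\{t\}$ diffeomorphically onto $L_t$. It is continuous, and so are its derivatives along the surfaces $L_u\times\{t\}$.

Equivariant maps $\Pi$ with $D(\Pi(x,t))=t$ are the sections of a smooth bundle over the manifold $(\tM\times\R)/\Gamma$. The surfaces $L_u\times\{t\}$ give a smooth foliation of this manifold. By mollifying in foliation charts, we can approximate $\Pi_0$ by a smooth section $\Pi$ in the strong topology, together with its first derivatives along this foliation. For a close approximation, $\Pi:L_u\times\{t\}\to L_t$ is an immersion within leafwise distance $1$ of $\Pi_0$. It is therefore proper, hence a covering of the plane, hence a diffeomorphism.

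In particular $j(x)=\Pi(x,D(x))$ is an equivariant diffeomorphism of $\tM$ which preserves every leaf. Set $\Psi_s(x)=\Pi(j^{-1}x,D(x)+s)$. The last identity follows from $\rho(g)(t+s)=\rho(g)t+e^{\theta(g)}s$.
\end{proof}

\begin{lemma}\label{l.forms}
Let $s\in\R$ and $d>0$. There are a number $H>d+2$, a smooth function $v$ and a $1$-form $\tau$ on $\hM$ such that:
\begin{enumerate}
\item $\omega_s=\omega+dv$ is nonsingular and $\eu(\omega_s)=\eu(\omega)+d\tau$;
\item $v=s$ on $\{|h|\le d+2\}$, $v=0$ on $\{h\le-H\}$, and $\tau=0$ on both sets;
\item $v$, $dv$, $\nabla dv$ and $\tau$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\Psi_u$ descend to $\hM$. Define vector fields $Y_u$ by $\partial_u\Psi_u=Y_u\circ\Psi_u$, so that $\omega(Y_u)=1$. Every point of a slab $\{|h|\le A\}$ is moved into a fixed compact set by some $g$ with $|\theta(g)|\le A+\mathrm{const}$. By the last identity in Lemma \ref{l.push}, it follows that on each slab, and for $u$ in a bounded interval, the displacement of $\Psi_u$ and all covariant derivatives of $Y_u$ are bounded.

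So we can choose $H$ with $\Psi_u(\{|h|\le d+2\})\subset\{|h|\le H-1\}$ for $|u|\le|s|$. Let $\mu$ be a smooth function supported in $(-H,H)$ and equal to $1$ on $[-H+1,H-1]$. Let $\psi_u$ be the isotopy generated by $\mu(h)Y_u$. For $|u|\le|s|$, it agrees with $\Psi_u$ on $\{|h|\le d+2\}$ and is the identity on $\{|h|\ge H\}$. Moreover $\psi_u$ and $\psi_u^{-1}$ have bounded derivatives. By Cartan's formula,
\[
\psi_s^*\omega=\omega+dv,\qquad v=\int_0^s\mu(h\circ\psi_u)\,du .
\]
Let $\tau$ be the transgression form of the homotopy of plane fields $\ker\psi_u^*\omega$. If $\nu_u$ is the unit normal, $\tau$ is the integral over $u$ of a universal expression bilinear in $\partial_u\nu_u$ and $\nabla\nu_u$. So it is bounded, and it vanishes where the homotopy is constant. This includes both sets in (2).
\end{proof}

\subsection{An integral inequality}

Fix a closed $2$-form $\beta$ on $M$ such that
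\begin{equation}\label{e.beta}
\Big|\int_z\beta\Big|\le\|z\|\qquad\text{for all }z\in H_2(M;\R).
\end{equation}

\begin{lemma}\label{l.surface}
There is a constant $c$ with the following property. If $\Sigma$ is a compact oriented surface without sphere components, mapped smoothly to $M$, then
\[
\int_\Sigma\beta\le-2\chi(\Sigma)+c\,\big(\mathrm{length}(\partial\Sigma)+\#\pi_0(\partial\Sigma)\big).
\]
\end{lemma}

\begin{proof}
A closed component has simplicial volume $-2\chi$, so \eqref{e.beta} applies to it directly. We may therefore assume that every component has boundary. Write $\ell$ for the quantity multiplied by $c$, and fix a smooth triangulation of $M$.

Attach annuli of total area $O(\ell)$ to $\Sigma$, so that its boundary becomes a union of edge loops with $m=O(\ell)$ edges in all and at least three in each loop. The enlarged surface has a triangulation without interior vertices, which has $m-2\chi(\Sigma)$ triangles. Its boundary is a null-homologous simplicial cycle in a fixed finite complex. So it bounds a real simplicial chain of $\ell^1$-norm $O(m)$.

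Subtracting this chain gives a cycle of norm at most $-2\chi(\Sigma)+O(\ell)$. The integral of $\beta$ over this cycle is $\int_\Sigma\beta+O(\ell)$. Now apply \eqref{e.beta}.
\end{proof}

\begin{lemma}\label{l.ineq}
There is a constant $c$ such that, for every nonsingular closed $1$-form $\alpha$ on $\hM$ and every smooth compactly supported function $\phi\geq0$,
\[
\int_{\hM}\phi\,\big(\beta+2\eu(\alpha)\big)\wedge\alpha\ \le\ c\int_{\hM}\big(|\nabla\phi|+|\nabla^2\phi|\big)\big(|\alpha|+|\nabla\alpha|\big).
\]
\end{lemma}

\begin{proof}
Let $W$ be a compact submanifold containing $\supp\phi$ in its interior. Both sides are continuous in $\alpha|_W$ for the $C^\infty$ topology, and positively homogeneous in $\alpha$. As in Tischler's argument \cite{Ti}, we may perturb $\alpha|_W$ to have rational periods and then rescale it. So it is enough to treat the perturbed form $df$, where $f:W\to\R/\Z$ is a submersion.

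No level set of $f$ contains a sphere. Indeed, $\eu(df)$ would integrate to $2$ over it. But $\eu(df)$ is cohomologous on $W$ to $\eu(\alpha)$, which is closed on $\hM$, and $\pi_2(\hM)=0$.

For almost every $(a,t)$ with $a>0$, the set $\Sigma_{a,t}=\{\phi\ge a,\ f=t\}$ is a compact surface with boundary $\{\phi=a,\ f=t\}$. Let $\kappa$ be the curvature of this boundary in $\hM$. It bounds the geodesic curvature in $\Sigma_{a,t}$. Also, $\int(1+\kappa)$ has a uniform positive lower bound over all closed curves in $\hM$. Hence Lemma \ref{l.surface} and the Gauss--Bonnet formula give
\begin{equation}\label{e.gb}
\int_{\Sigma_{a,t}}\big(\beta+2\eu(df)\big)\le c\int_{\partial\Sigma_{a,t}}(1+\kappa).
\end{equation}
Differentiating $\phi=a$ and $f=t$ twice along the boundary gives
\[
\kappa\,|d\phi\wedge df|\le|\nabla^2\phi|\,|df|+|\nabla^2f|\,|d\phi| .
\]
Integrate \eqref{e.gb} over $(a,t)$. The left side becomes $\int\phi\,(\beta+2\eu(df))\wedge df$. By the coarea formula, the right side becomes $c\int(1+\kappa)|d\phi\wedge df|$, which is bounded as required.
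\end{proof}

\subsection{Vanishing of the linear part on JSJ pieces}

\begin{proposition}\label{p.norm}
The Poincar\'e dual of $\theta$ has Gromov norm zero.
\end{proposition}

\begin{proof}
Let $\beta$ satisfy \eqref{e.beta}, and put $\eta=\beta+2\eu(\omega)$, a closed form on $M$. We will show that
\begin{equation}\label{e.goal}
\int_M dh\wedge\eta=0 .
\end{equation}
Applying this to both $\beta$ and $-\beta$ gives $\int_Mdh\wedge\beta=0$. The proposition then follows from the Hahn--Banach theorem.

Embed $\Lambda$ as a lattice in $\R\times\R^{r-1}$, with first coordinate $\theta$. Complete $h$ to a smooth equivariant map $J=(h,y):\hM\to\R\times\R^{r-1}$. Let $Q$ be a fundamental parallelepiped of $\Lambda$, contained in $\{|z|\le d\}$. Fix a smooth compactly supported function $\zeta\geq0$ on $\R^{r-1}$ with integral $1$. When $r=1$ there is no variable $y$, and $\zeta=1$.

Given $s\in\R$, take $H,v,\tau,\omega_s$ from Lemma \ref{l.forms}. Choose a smooth function $a:\R\to[0,1]$, supported in $(-H-d-2,1)$ and equal to $1$ on $[-H-d-1,0]$, with $|a'|,|a''|\le10$. For $R\ge1$ and $z=(z_1,z')\in Q$ put
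\[
\phi=a(h-z_1)\,\zeta\big((y-z')/R\big).
\]
Below, the constants $c$ do not depend on $s$, $R$ or $z$. The constants in $O_s$ may depend on $s$, but not on $R$ or $z$. We record three facts.

\begin{itemize}
\item The part of $\supp\phi$ in $\{i\le h\le i+1\}$ has volume at most $cR^{r-1}$, and it is empty for $i>d+1$. Therefore
\begin{equation}\label{e.mass}
\int_{\supp\phi}e^h\le cR^{r-1},\qquad \mathrm{vol}(\supp\phi)=O_s(R^{r-1}).
\end{equation}
\item Let $U$ be the open set where $h-z_1$ lies in $(0,1)$ or in $(-H-d-2,-H-d-1)$. On $U$ we have $\omega_s=\omega$ and $\tau=0$. Also $v=s$ on the first part of $U$, and $v=0$ on the second.
\item The quantity $|\nabla\phi|+|\nabla^2\phi|$ is at most $c$ on $U$, and at most $c/R$ off $U$.
\end{itemize}

Apply Lemma \ref{l.ineq} with $\alpha=\omega_s$. By these facts, its right side is at most $cR^{r-1}+O_s(R^{r-2})$. Its left side is
\[
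\int\phi\,\eta\wedge\omega+2\int\phi\,d\tau\wedge\omega_s+\int\phi\,\eta\wedge dv .
\]
By \eqref{e.mass}, the first term has absolute value at most $cR^{r-1}$. By Stokes' theorem, the second term is $-2\int d\phi\wedge\tau\wedge\omega_s$. This is $O_s(R^{r-2})$, because $\tau=0$ on $U$. The third term is
\[
-\int v\,d\phi\wedge\eta=s\int_{\hM}\Phi(J-z)\,dh\wedge\eta+O_s(R^{r-2}),
\]
where $\Phi(u,u')=-\mathbf 1_{[0,1]}(u)\,a'(u)\,\zeta(u'/R)$. We conclude that
\[
s\int_{\hM}\Phi(J-z)\,dh\wedge\eta\le cR^{r-1}+O_s(R^{r-2}).
\]

Now integrate over $z\in Q$. For each $x\in\hM$,
\[
\int_Q\sum_{\lambda\in\Lambda}\Phi(J(x)+\lambda-z)\,dz=\int_{\R^r}\Phi=R^{r-1}.
\]
So the left side becomes $sR^{r-1}\int_Mdh\wedge\eta$. Dividing by $R^{r-1}$ and letting $R\to\infty$ yields $s\int_Mdh\wedge\eta\le c$. Since $s\in\R$ is arbitrary and $c$ does not depend on it, \eqref{e.goal} follows.
\end{proof}

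\begin{corollary}\label{c.pieces}
The class $\theta$ vanishes on every JSJ piece of $M$. In particular the JSJ graph has a cycle.
\end{corollary}

\begin{proof}
By Proposition \ref{p.norm} and (F4), $\theta$ is a linear combination of classes dual to incompressible tori. Each of these tori can be isotoped off the interior of a non-Seifert piece. So $\theta$ vanishes on such a piece.

Let $P$ be a Seifert piece, with regular fiber $\gamma$. Since $\gamma$ lies in a subgroup $\Z^2$, Lemma \ref{l.basic} gives $\theta(\gamma)=0$. For $g\in\pi_1(P)$, the group $\langle g^2,\gamma\rangle$ is abelian and torsion-free. If it is cyclic, then $\theta(g)=0$ because $\theta(\gamma)=0$. If it is $\Z^2$, then $\theta(g)=0$ by Lemma \ref{l.basic}.

The nonzero class $\theta$ therefore factors through the fundamental group of the JSJ graph.
\end{proof}

\section{Proofs of Theorems \ref{t.class} and \ref{t.two}}

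\begin{proposition}\label{p.tori}
Let $\cT\subset M$ be a nonempty finite union of disjoint incompressible tori. Let $\rho:\Gamma\to\Aff^+(\R)$ be a homomorphism whose linear part vanishes on each piece $P$ of $M$ cut along $\cT$. Write $\alpha_P\in H^1(P;\R)$ for the restriction of $\rho$; it is defined up to a positive factor.
\begin{enumerate}
\item If $\rho$ is the holonomy of an affine foliation $\cF$ without compact leaves, then $\cF$ is complete and every $\alpha_P$ is fibered.
\item If every $\alpha_P$ is fibered, then $\rho$ is the holonomy of a complete affine foliation transverse to $\cT$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (F5) we can make the tori transverse to $\cF$ one at a time, cutting along those already treated. The cut foliation remains taut. Indeed, any compact leaf of it meets a boundary torus. There the foliation is given by a nonsingular closed form, so the leaf meets a closed transversal.

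Now $dD$ descends from a lift $\widetilde P$ to a closed form on $P$ in the class $\alpha_P$. This form is nonsingular on $P$ and on $\partial P$, so $\alpha_P$ is fibered.

Choose a vector field $X_0$ on $M$ transverse to $\cF$ and tangent to $\cT$, and put $X=X_0/dD(X_0)$ on $\tM$. On each $\widetilde P$, $X$ is the lift of a vector field on the compact manifold $P$ which is tangent to $\partial P$. Hence $X$ is complete. Since $dD(X)=1$, its flow trivializes $D$ over $\R$.

(2) Fix a linear structure on each torus $T\subset\cT$, and disjoint collars $T\times[-1,1]$. Choose a smooth $\rho$-equivariant function $D_0:\tM\to\R$ which, on the lifted collars, is affine in the torus variables and independent of the collar variable. Such a function exists by a partition of unity, since convex combinations of equivariant functions are equivariant.

A nonsingular closed form on a torus is isotopic to the linear form in its class. So, by uniqueness of collars, $\alpha_P$ has a nonsingular closed representative $\omega_P$ which agrees with $dD_0$ on the half-collars in $P$. Write $\omega_P=dD_0+df_P$. The function $f_P$ is constant on each half-collar.

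Let $\mu$ be a function on $P$ which vanishes near $\partial P$, equals $1$ off the half-collars, and depends only on the collar variable in them. Set $D=D_0+\mu f_P$ on the chosen lift $\widetilde P$, and extend equivariantly. Off the collars, $dD$ is locally a nonzero multiple of some $\omega_P$. In the collars, it restricts to a nonzero linear form on each parallel torus. So $D$ is the developing map of an affine foliation transverse to $\cT$. This foliation is complete by the last paragraph of the proof of (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.class}]
The reducible case is contained in Lemma \ref{l.basic}. Let $M$ be irreducible.

By Lemma \ref{l.basic}, Corollary \ref{c.pieces} and Proposition \ref{p.tori}(1), the holonomy of a complete affine foliation with $\theta\ne0$ has the stated form. Conversely, let $\rho$ have this form. Since $\theta\ne0$, the family of JSJ tori is nonempty, and Proposition \ref{p.tori}(2) realizes $\rho$.

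Foliations with conjugate holonomies are isotopic by Lemma \ref{l.basic} and Theorem \ref{t.rigid}.

Finally, an isotopy between two such foliations gives a homeomorphism $u$ of $\R$ conjugating their holonomies. Nontrivial translations are the affine maps without fixed points, so $u$ conjugates one group of translations to the other. The induced isomorphism between these dense subgroups of $\R$ is monotone, hence linear. By continuity, $u$ is affine.
\end{proof}

Let $T\subset M$ be a non-separating incompressible torus. Let $N$ be $M$ cut along $T$, and let $i_\pm:T\to N$ be the two inclusions. Call a line $\R\alpha\subset H^1(N;\R)$ an \emph{eigenline} if
\begin{equation}\label{e.eigen}
i_+^*\alpha=\lambda\, i_-^*\alpha\qquad\text{for some }\lambda>0,\ \lambda\ne1 .
\end{equation}

\begin{proposition}\label{p.eigen}
Suppose $b_1(M)=1$ and $T$ is as above. Then every affine foliation of $M$ without compact leaves is complete. The isotopy classes of such foliations correspond bijectively to the eigenlines spanned by fibered classes. There are at most two eigenlines.
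\end{proposition}

\begin{proof}
An affine foliation with $\theta=0$ is defined by a closed form. As $b_1(M)=1$, it is a fibration. So a foliation without compact leaves has $\theta\ne0$. This class is a multiple of the dual of $T$, so it vanishes on $N$. By Proposition \ref{p.tori}(1), the foliation is complete.

The group $\Gamma$ is the HNN extension of $\pi_1(N)$ with relations $\gamma\, i_-(x)\gamma^{-1}=i_+(x)$. A homomorphism $\rho$ with $\theta\neq0$ can be conjugated so that $\rho(\gamma)t=\lambda t$. It is then determined by its restriction $\alpha\in H^1(N;\R)$, subject only to \eqref{e.eigen}. The remaining conjugations multiply $\alpha$ by nonzero scalars. For fibered $\alpha$ we have $i_-^*\alpha\neq0$, so $\alpha$ determines $\lambda$. The bijection now follows from Proposition \ref{p.tori}, Lemma \ref{l.basic} and Theorem \ref{t.class}.

Put $A=i_+^*-i_-^*:H^1(N;\R)\to H^1(T;\R)$. The Mayer--Vietoris sequence gives
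\begin{equation}\label{e.mv}
b_1(M)=1+\dim\ker A .
\end{equation}
So $A$ is injective. Since $\partial N$ consists of two tori, $b_1(N)\ge2$, and $A$ is an isomorphism. An eigenline is an eigenline, in the usual sense, of the operator $A^{-1}i_-^*$ on $H^1(N;\R)\cong\R^2$.

If there were three, this operator would be scalar. Then $i_+^*=\lambda i_-^*$ on all of $H^1(N;\R)$, and $i_-^*$ would be an isomorphism. By Stokes' theorem,
\[
\int_Ti_+^*\alpha\wedge i_+^*\alpha'=\int_Ti_-^*\alpha\wedge i_-^*\alpha'
\]
for all classes $\alpha,\alpha'$. This forces $\lambda^2=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.two}]
If $b_1(M)=0$, the holonomy of an affine foliation is trivial. Then $D$ descends to a submersion $M\to\R$, which is impossible. So let $b_1(M)=1$.

A complete affine foliation that is not a fibration has $\theta\neq0$, and has no compact leaf by Lemma \ref{l.basic}. If one exists, Corollary \ref{c.pieces} provides a non-separating incompressible torus, and Proposition \ref{p.eigen} gives (1).

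For (2), a foliation without compact leaves makes $M$ irreducible, by the theorems of Novikov and Rosenberg (see \cite{CC}). A non-separating torus is then incompressible, and Proposition \ref{p.eigen} applies again.
\end{proof}

\section{Hirsch foliations and exchangeable braids}\label{s.hirsch}

Let $b$ be an $n$-braid, $n\ge2$, whose closure is a knot. We adopt the notation of \cite{Yu}.
\begin{itemize}
\item $N$ is the exterior of the closed braid in $D^2\times S^1$. Its boundary tori are $T^{out}=\partial D^2\times S^1$ and $T^{in}$. The map $\pi:N\to\R/\Z$ is the fibration by $n$-punctured disks.
\item $m_1,l_1$ are the standard meridian and longitude of $T^{out}$. They are oriented so that $l_1$ has degree $1$ under $\pi$, and $m_1$ links the core positively in the standard embedding in $S^3$.
\item $m_2,l_2$ are the meridian and longitude of $T^{in}$ with $[m_1]=n[m_2]$ and $[l_2]=n[l_1]$. The classes $[m_2],[l_1]$ form a basis of $H_1(N)$.
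\item $M(b,k)$ is obtained by the linear gluing $\varphi:T^{out}\to T^{in}$ with $\varphi(m_1)=m_2$, $\varphi(l_1)=l_2+km_2$ and $\pi\circ\varphi=n\pi$. The image $T$ of $\partial N$ is a non-separating incompressible torus.
\end{itemize}
The fibers of $\pi$ assemble to a smooth affine foliation $\cF_1$ of $M(b,k)$, without compact leaves.

Every affine Hirsch foliation in the sense of \cite{Yu} is homeomorphic to one of these models. To see this, parametrize the base circle so that the induced map is $t\mapsto nt$, and straighten the gluing map along the boundary circles of the fibers. Homeomorphisms of $3$-manifolds are isotopic to diffeomorphisms. So each affine Hirsch foliation is isotopic to an affine foliation in our sense.

\begin{lemma}\label{l.two}
We have $b_1(M(b,k))=1$. The eigenlines are spanned by the primitive integral classes $\alpha_1,\alpha_2$ given by
\[
\alpha_1(m_2)=0,\quad\alpha_1(l_1)=1,\qquad\alpha_2(m_2)=q,\quad\alpha_2(l_1)=-np .
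\]
\end{lemma}

\begin{proof}
Take $i_-$ to be the inclusion of $T^{out}$, and $i_+=\varphi$. The equation $i_+^*\alpha=\lambda i_-^*\alpha$ reads
\[
\alpha(m_2)=\lambda n\,\alpha(m_2),\qquad n\,\alpha(l_1)+k\,\alpha(m_2)=\lambda\,\alpha(l_1).
\]
Its nonzero solutions are the multiples of $\alpha_1$, with $\lambda=n$, and the multiples of $\alpha_2$, with $\lambda=1/n$. There is none with $\lambda=1$, so $b_1=1$ by \eqref{e.mv}. The class $\alpha_2$ is primitive because $q$ divides $n^2-1$, so that $\gcd(q,np)=1$.
\end{proof}

\begin{lemma}\label{l.link}
The class $\alpha_2$ is fibered if and only if $\widehat w$ is a fibered knot with a fibration transverse to the braid axis. In that case the fiber of $\alpha_2$ has the genus of $\widehat w$. It has $n$ boundary circles on $T^{out}$ and one on $T^{in}$.
\end{lemma}

\begin{proof}
Let $N'\to N$ be the $q$-fold cyclic cover defined by $\alpha_1$ modulo $q$. It is the exterior in $D^2\times S^1$ of the closure of $b^q$, which is a knot because $\gcd(q,n)=1$. The curve $pm_1+ql_1$ lifts to a curve of class $pm_1+l_1$ on this solid torus, and $-p$ full twists take it to the standard longitude. This identifies $N'$ with the exterior in $S^3$ of $\widehat w$ and its axis $B$, in such a way that the lifted curve is a meridian of $B$.

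We have $\alpha_2(pm_1+ql_1)=0$ and $\alpha_2(m_2)=q$. So the pull-back of $\alpha_2$ is $q\,\mathrm{lk}(\cdot,\widehat w)$. Moreover $\alpha_2\equiv-np\,\alpha_1\pmod q$, and $np$ is invertible modulo $q$. Hence $\ker\alpha_2\subset\pi_1(N')$, and
\[
\ker\alpha_2=\ker\big(\mathrm{lk}(\cdot,\widehat w):\pi_1(N')\to\Z\big).
\]
By (F6), one of these classes is fibered exactly when the other is, and their fibers have the same fundamental group.

A fibration of $N'$ in the class $\mathrm{lk}(\cdot,\widehat w)$ meets the torus around $B$ in meridians. So it extends to a fibration of the exterior of $\widehat w$ transverse to $B$. Conversely, any such fibration restricts to one of $N'$. The fiber in $N'$ is a fiber surface of $\widehat w$ with $n$ punctures.

Finally, $\alpha_2$ takes the values $(nq,-np)$ on $(m_1,l_1)$, and $(q,-n^2p)$ on $(m_2,l_2)$. Their greatest common divisors are $n$ and $1$, which gives the numbers of boundary circles. Both fibers thus have $n+1$ boundary circles and the same fundamental group, so they have the same genus.
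\end{proof}

\begin{proof}[Proof of Theorem \ref{t.count}]
The class $\alpha_1$ is fibered and corresponds to $\cF_1$. So (1) follows from Proposition \ref{p.eigen} and Lemmas \ref{l.two} and \ref{l.link}.

For (2), a second affine Hirsch foliation can exist only if $\alpha_2$ is fibered. Assume that it is. Let $\cF_2$ be the corresponding foliation, chosen transverse to $T$. Its restriction to $N$ is a fibration with the fiber $\Sigma$ described in Lemma \ref{l.link}. This fiber is planar exactly when $\widehat w$ is unknotted, that is, when $w$ is exchangeable.

If $\Sigma$ is planar, it is an $n$-punctured disk with outer boundary on $T^{in}$. The induced map of the base circle is $t\mapsto nt+\mathrm{const}$. So $\cF_2$ is an affine Hirsch foliation.

If $\Sigma$ is not planar, then no leaf of $\cF_2$ is planar. But every affine Hirsch foliation has planar leaves. Indeed, the leaf through the fiber over an irrational point $t$ is a union of punctured disks, glued along circles in the pattern of the grand orbit of $t$ under multiplication by $n$. This pattern is a tree. So $\cF_2$ is not isotopic to an affine Hirsch foliation, and (2) follows.

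Now fix $b$. As $|k|\to\infty$, the line $\R\alpha_2$ tends to $\R\alpha_1$. By (F6), $\alpha_2$ is therefore fibered for large $|k|$.

Let $\varepsilon$ denote the exponent sum of a braid. If $\widehat w$ is unknotted, Bennequin's inequality \cite{Be} gives $|\varepsilon(w)|\le n-1$. On the other hand,
\[
\varepsilon(w)=q\Big(\varepsilon(b)-\frac{nk}{n+1}\Big).
\]
This confines $k$ to an interval of length $2(n^2-1)/n<2n$, which contains at most $2n$ integers.
\end{proof}

\begin{example}
All three numbers in Theorem \ref{t.two} occur. A hyperbolic manifold gives $0$ in part (1). If the closure of $b$ is a non-fibered knot, then $M(b,0)$ gives $1$.

For the $2$-braid $b=\sigma_1$ we have $w=\sigma_1^{q-2p}$. Its closure is a torus knot whose Milnor fibration is transverse to the axis. So $M(\sigma_1,k)$ gives $2$ for every $k$. The second foliation is a Hirsch foliation exactly when $q-2p=\pm1$, that is, for $k=0,1,2,3$. Thus the bound $2n$ in Theorem \ref{t.count} is attained for $n=2$.
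\end{example}

\begin{example}\label{e.b2}
Add a handle to the $n$-punctured disk, away from the support of $b$. Compose $b$ with a Dehn twist along a non-separating curve in this handle. The mapping torus $N$ now has $b_1(N)=3$, and it has a nonzero class $\alpha_0$ vanishing on $\partial N$. Glue the boundary tori as before. By \eqref{e.mv}, the resulting manifold has $b_1=2$.

For small $\epsilon$, the classes $\alpha_1+\epsilon\alpha_0$ are fibered and satisfy \eqref{e.eigen} with $\lambda=n$. By Proposition \ref{p.tori} and Theorem \ref{t.class}, they give uncountably many pairwise non-isotopic complete affine foliations with $\theta\neq0$.
\end{example}

\begin{thebibliography}{BHS}

\bibitem[BFP]{BFP} T. Barbot, S. Fenley, R. Potrie, \emph{On transverse $\R$-covered minimal foliations}, arXiv:2501.14489.

\bibitem[Be]{Be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

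\bibitem[BHS]{BHS} A. Bi\'s, S. Hurder, J. Shive, \emph{Hirsch foliations in codimension greater than one}, in Foliations 2005, World Scientific, 2006.

\bibitem[Cal]{Cal} D. Calegari, \emph{The geometry of $\R$-covered foliations}, Geom. Topol. 4 (2000), 457--515.

\bibitem[Can]{Can} A. Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 489--516.

\bibitem[CC]{CC} A. Candel, L. Conlon, \emph{Foliations II}, Graduate Studies in Mathematics 60, Amer. Math. Soc., 2003.

\bibitem[DE]{DE} A. Douady, C. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem[Fe1]{Fe1} S. Fenley, \emph{Foliations, topology and geometry of $3$-manifolds: $\R$-covered foliations and transverse pseudo-Anosov flows}, Comment. Math. Helv. 77 (2002), 415--490.

\bibitem[Fe2]{Fe2} S. Fenley, \emph{$\R$-covered foliations and transverse pseudo-Anosov flows in atoroidal pieces}, arXiv:2101.10984.

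\bibitem[Ga]{Ga} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem[Gh]{Gh} \'E. Ghys, \emph{Topologie des feuilles g\'en\'eriques}, Ann. of Math. 141 (1995), 387--422.

\bibitem[GS]{GS} \'E. Ghys, V. Sergiescu, \emph{Stabilit\'e et conjugaison diff\'erentiable pour certains feuilletages}, Topology 19 (1980), 179--197.

\bibitem[Hi]{Hi} M. Hirsch, \emph{A stable analytic foliation with only exceptional minimal sets}, in Lecture Notes in Math. 468, Springer, 1975.

\bibitem[LB]{LB} F. Laudenbach, S. Blank, \emph{Isotopie de formes ferm\'ees en dimension trois}, Invent. Math. 54 (1979), 103--177.

\bibitem[MS]{MS} V. Markovic, D. \v Sari\'c, \emph{Teichm\"uller mapping class group of the universal hyperbolic solenoid}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[Mo]{Mo} H. Morton, \emph{Exchangeable braids}, in London Math. Soc. Lecture Note Ser. 95, Cambridge Univ. Press, 1985.

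\bibitem[Na]{Na} H. Nakayama, \emph{Transversely affine foliations of some surface bundles over $S^1$ of pseudo-Anosov type}, Ann. Inst. Fourier 41 (1991), 755--778.

\bibitem[Ro]{Ro} R. Roussarie, \emph{Plongements dans les vari\'et\'es feuillet\'ees et classification de feuilletages sans holonomie}, Publ. Math. IH\'ES 43 (1974), 101--141.

\bibitem[St]{St} J. Stallings, \emph{On fibering certain $3$-manifolds}, in Topology of $3$-manifolds and related topics, Prentice-Hall, 1962.

\bibitem[Th1]{Th1} W. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem[Th2]{Th2} W. Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\bibitem[Ti]{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970), 153--154.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

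\bibitem[Yu]{Yu} B. Yu, \emph{Affine Hirsch foliations on $3$-manifolds}, Algebr. Geom. Topol. 17 (2017), no. 3; arXiv:1604.03723.

\end{thebibliography}

\end{document}
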